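# Cutting algebraic curves into pseudo-segments with the ham sandwich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharir and Zahl proved that $n$ algebraic plane curves of bounded degree can be cut into $O(n^{3/2}\operatorname{polylog} n)$ pseudo-segments. We give a short proof of the full theorem. Apart from elementary algebra and calculus, it uses only Bézout's inequality in the plane and the ham sandwich theorem for finite sets.

## 1. Introduction

A *curve of degree at most $D$* is the zero set in $\mathbb R^2$ of a nonzero real polynomial of degree at most $D$. To *cut* it is to write it as a union of finitely many open Jordan arcs and finitely many points.

**Theorem** (Sharir and Zahl [13, Theorem 1.1]). *Any $n\ge2$ curves of degree at most $D$, no two sharing a component, can be cut into $O_D(n^{3/2}\log^{\kappa}n)$ Jordan arcs, any two of which have at most one common point. Here $\kappa$ depends only on $D$.*

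We prove this with $\kappa=13+3\log_2D$ and with no general position assumption. Any two of our arcs that meet also cross there.

### Previous work

Tamaki and Tokuyama [14] introduced the problem and related it to packing non-overlapping lenses. They also showed that arbitrary curves meeting pairwise at most three times may need $\Omega(n^2)$ cuts.

For pseudo-circles, work of Agarwal et al. [1] and of Marcus and Tardos [11] gave the bound $O(n^{3/2}\log n)$. Janzer, Janzer, Methuku and Tardos [10] improved it to $O(n^{3/2})$. For circles and parabolas, Chan and Zheng [6] recently obtained $O(n^{13/9+\varepsilon})$. For general $D$, the theorem above remains the best bound known.

The proof in [13] lifts the curves to $\mathbb R^3$ and eliminates depth cycles by the method of Aronov and Sharir [3], which rests on Guth's partitioning theorem for varieties [8]. The later treatments [5, 15] follow the same route. Aronov, Ezra and Zahl [2] avoid Guth's theorem through a two-level construction combining repeated point partitions with planar cuttings. It gives $O(n^{3/2+\varepsilon})$ cuts for depth cycles of lines.

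### What is new

The contribution is the proof; the bound is not improved. We keep the slope lift of Ellenberg, Solymosi and Zahl [7]. From [3] we keep the square-root recursion and the idea of following a monotone quantity around a closed loop. Two changes remove most of the remaining work.

1. **The monotone quantity is a sign.** We follow the signs of the vertical derivatives of a polynomial, one derivative at a time, as in the proof of Thom's lemma [4, §2.5]. This shows that a surface of low degree meets few loops (Lemma 1), even if it is singular or contains some of the lifted curves.
2. **We count disjoint lenses**, in the spirit of [14], instead of constructing cuts recursively. A lens can be represented by a point, so partitioning points is enough, and we recurse into only one cell. The count also tolerates perturbation, which disposes of tangencies.

| Ingredient of [13] | Replacement here |
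|---|---|
| Guth's partition for varieties, and a bound on the number of cells | Bisection of finite sets; cells are never counted |
| The $O(n^{3/2})$ tangency theorem of [7] | A small vertical translation |
| Algebraic space curves, and the Barone–Basu and Harnack bounds | Graphs of functions and Bézout's inequality in the plane |
| The projected complex silhouette of a surface, a root-counting function, and four types of cycles | The sign argument of Lemma 1 |

We use the following two classical facts.

**Bézout's inequality.** If $F\in\mathbb R[x,y]$ is irreducible and does not divide $G\in\mathbb R[x,y]$, then $F$ and $G$ have at most $\deg F\cdot\deg G$ common zeros.

**Ham sandwich theorem** [12, §3.1]. Given at most $q$ finite sets in $\mathbb R^q$, there is a hyperplane each of whose open sides contains at most half of each set.

## 2. Lenses and loops

A *branch* is a real-analytic function $f$ on an open interval, together with an irreducible polynomial $F_f\in\mathbb R[x,y]$, monic in $y$ and of degree at most $D$, such that $F_f=0$ and $\partial_yF_f\ne0$ at every point of the graph of $f$. Its *lift* is
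$$\hat f(x)=(x,f(x),f'(x)).$$

We need one property of lifts.

> $(*)$ If $Q\in\mathbb R[x,y,z]$ has degree $d$, then $Q\circ\hat f$ vanishes identically or has at most $D^2d$ zeros.

Indeed, write $F=F_f$, so that $f'=-F_x/F_y$ on the graph. Now apply Bézout's inequality to $F$ and the polynomial $F_y^{\,d}\,Q(x,y,-F_x/F_y)$, which has degree at most $Dd$.

A *lens* consists of two branches $f,g$ and an interval $[s,t]$ in their common domain, with $s<t$, such that
$$f(s)=g(s),\qquad f(t)=g(t),\qquad f'(s)>g'(s),\qquad f'(t)<g'(t).$$
Its *loop* is the closed path in $\mathbb R^3$
$$\hat g(s)\ \xrightarrow{\ \text{up}\ }\ \hat f(s)\ \xrightarrow{\ \text{along }\hat f\ }\ \hat f(t)\ \xrightarrow{\ \text{up}\ }\ \hat g(t)\ \xrightarrow{\ \text{back along }\hat g\ }\ \hat g(s).$$
The loop has two curved sides and two vertical sides of positive length. **Both vertical sides are traversed upward.**

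An *$(n,N)$-system* consists of $n\ge1$ branches with distinct polynomials $F_f$, and $N$ lenses formed by them, such that lenses sharing a branch have disjoint intervals. Two of these branches meet at most $D^2$ times, by Bézout's inequality. Therefore:

> $(**)$ Any $r$ branches of a system form at most $D^2r^2$ of its lenses among themselves.

**Lemma 1.** *The zero set of a nonzero polynomial $P\in\mathbb R[x,y,z]$ of degree at most $d$ meets at most $2D^2d^2n$ of the loops of an $(n,N)$-system.*

*Proof.* Put $P_k=\partial_z^kP$ for $k\ge0$. At most $d$ of these polynomials are nonconstant. On each branch $f$, mark the zeros of every function $P_k\circ\hat f$ that does not vanish identically. By $(*)$ there are at most $D^2d^2n$ marks in all. Discard each lens whose interval contains a mark of one of its two branches. By disjointness, each mark discards at most one lens.

Let $A$ be the last nonzero $P_k$. It involves only $x$ and $y$, and at most $d$ of the polynomials $F_f$ divide it. Discard also each lens for which both $F_f$ and $F_g$ divide $A$. By $(**)$ there are at most $D^2d^2$ of these.

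It suffices to show that $P$ has no zero on the loop of any remaining lens. We claim that *every $P_k$ has constant sign, $-1$, $0$ or $1$, on such a loop.*

We use downward induction on $k$. For large $k$ we have $P_k=0$. Suppose the claim holds for $P_{k+1}$, and say $P_{k+1}\ge0$ on the loop; the other case is symmetric. Walk once around the loop. On each curved side the sign of $P_k$ is constant, because there are no marks. On each vertical side it cannot decrease, because we move upward and $\partial_zP_k\ge0$. So the sign never decreases and returns to its initial value. It is therefore constant, which proves the claim.

If $P$ vanished somewhere on the loop, it would now vanish on a whole vertical side. Its derivative $A$ would vanish on that side too, and hence, by the claim, on the whole loop. By Bézout's inequality, both $F_f$ and $F_g$ would divide $A$. But such lenses were discarded. ∎

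## 3. Counting lenses

The *cells* of a nonzero polynomial $P$ are the connected components of $\{P\ne0\}\subset\mathbb R^3$. The next lemma is the point partition of Guth and Katz [9]. We include the standard proof.

**Lemma 2.** *For any $N$ points in $\mathbb R^3$ and any real $E\ge1$, some nonzero polynomial of degree at most $10E$ has at most $N/E^3$ of the points in each cell.*

*Proof.* Given $r\ge1$ finite sets, put $d=\lfloor2r^{1/3}\rfloor$. Since $\binom{d+3}{3}>(d+1)^3/6>r$, there are at least $r$ nonconstant monomials of degree at most $d$. Use them as coordinates and apply the ham sandwich theorem. This gives a nonzero polynomial of degree at most $2r^{1/3}$ that *bisects* each set: it is positive on at most half of the set and negative on at most half.

Let $\ell=\lceil\log_2E^3\rceil$. For $i=0,\dots,\ell-1$, choose $Q_i$ to bisect each of the $2^i$ sets of given points on which $Q_0,\dots,Q_{i-1}$ have prescribed nonzero signs. Each cell of $Q_0\cdots Q_{\ell-1}$ then contains at most $N/2^\ell\le N/E^3$ points. The degree of the product is at most
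$$\sum_{i=0}^{\ell-1}2\cdot2^{i/3}\le\frac{2E}{1-2^{-1/3}}<10E.\qquad∎$$

Put $C=400D^2$.

**Lemma 3.** *If an $(n,N)$-system has $N\ge CE^2n$, where $E\ge1$, then it contains an $(n',N')$-system with $En'\le N'\le N/E^3$.*

*Proof.* Choose $N$ distinct points, one on each loop, and take $P$ from Lemma 2. For a cell $\tau$, let $n_\tau$ count the branches whose lifts meet $\tau$, and let $N_\tau$ count the lenses whose loops lie in $\tau$. These branches and lenses form a system whenever $N_\tau>0$. By the choice of $P$, we have $N_\tau\le N/E^3$.

A loop that avoids the zero set of $P$ lies in one cell, since it is connected. So Lemma 1 gives
$$\sum_\tau N_\tau\ \ge\ N-200D^2E^2n\ \ge\ 200D^2E^2n.$$
By $(*)$, each lift meets at most $10D^2E+1$ cells; a lift on which $P$ vanishes identically meets none. Hence
$$\sum_\tau n_\tau\le11D^2En.$$
Comparing the two sums, some cell has $N_\tau>En_\tau$. ∎

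**Proposition 4.** *Every $(n,N)$-system with $n\ge2$ has $N=O_D(n^{3/2}\log^\kappa n)$, where $\kappa=13+3\log_2D$.*

*Proof.* We show by induction on $j\ge0$ that, in every system,
$$N\ge Kn\ \text{ and }\ 0<K\le2^{2^j}\quad\Longrightarrow\quad N\ge(K/C^{j+1})^3.$$
If $K\le C$, and in particular if $j=0$, this holds because $N\ge1$. Otherwise put $E=\sqrt{K/C}$, so that $1<E\le2^{2^{j-1}}$. Apply Lemma 3, and then apply the induction hypothesis to the smaller system with $E$ in place of $K$. We get
$$N\ \ge\ E^3N'\ \ge\ E^3(E/C^j)^3\ =\ (K/C^{j+1})^3,$$
which completes the induction.

Now assume $N>0$ and take $K=N/n$. By $(**)$ we have $K\le D^2n$, so we may take $j=\lceil\log_2\log_2(D^2n)\rceil$. Rearranging gives
$$N\le(C^{j+1}n)^{3/2}\le C^3n^{3/2}\bigl(\log_2(D^2n)\bigr)^{\frac32\log_2C}.$$
Finally, $\frac32\log_2C<13+3\log_2D$. ∎

## 4. Proof of the theorem

**Split the curves into branches.** Rotate the axes so that every irreducible factor $F$ of every defining polynomial is, after scaling, monic in $y$. The discriminant of $F$ with respect to $y$ is a nonzero polynomial in $x$ of degree $O_D(1)$. Over its real roots, $F$ has finitely many zeros. Over each complementary interval, the zero set of $F$ consists of at most $D$ disjoint graphs of branches.

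Thus, up to finitely many points, the curves split into $m=O_D(n)$ branches. No branch comes from two curves, since the curves share no component. Any two branches meet finitely often: those from the same factor are disjoint, and Bézout's inequality applies to the others. We may assume $m\ge2$.

**Cut greedily.** A *conflict* consists of two branches $f,g$ and an interval $[s,t]$ of one of two kinds:

- (a) $s<t$ are consecutive zeros of $f-g$;
- (b) $s=t$ is a zero at which $f-g$ does not change sign.

Go through the finitely many conflicts in order of increasing $t$, breaking ties arbitrarily. If neither $f$ nor $g$ has yet been cut at a point of $[s,t]$, *select* the conflict and cut both branches at $t$.

If $M$ conflicts are selected, we obtain at most $m+2M$ open arcs. The interval of every conflict now contains a cut of one of its branches. So any two arcs meet at most once, and they cross if they meet.

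Selected conflicts that share a branch have disjoint intervals. Indeed, if $[s',t']$ is selected after $[s,t]$, then $t'\ge t$ and $t\notin[s',t']$, so $s'>t$. It remains to bound $M$.

**Turn half of the selected conflicts into lenses.** Enlarge each selected interval slightly to an open interval $J$ in the common domain of its two branches, keeping the intervals disjoint on each branch. Name the two branches so that $u=f-g$ is positive on $(s,t)$ in case (a), and negative on a punctured neighbourhood of $s$ in case (b).

Let $c$ be sufficiently close to $0$, positive in case (a) and negative in case (b). Then $u-c$ is positive at the midpoint of $[s,t]$, and is negative somewhere in $J$ on each side of that midpoint. Its nearest zeros $s^*<t^*$ on the two sides lie in $J$ and satisfy
$$u'(s^*)\ge0\ge u'(t^*).$$
Both inequalities are strict unless $c$ is one of the countably many critical values of the nonconstant analytic function $u$.

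Now replace every branch $f$ by $f+\varepsilon_f$, where the $\varepsilon_f$ are independent and uniform in $[0,\eta]$, and $\eta>0$ is sufficiently small. This replaces $u$ by $u-c$, where $c=\varepsilon_g-\varepsilon_f$. With probability $1/2$, this $c$ has the required sign and is not a critical value. In that event the conflict yields a lens with interval $[s^*,t^*]\subset J$.

The translated functions are branches, and their polynomials $F_f(x,y-\varepsilon_f)$ are almost surely distinct. By linearity of expectation, some outcome is an $(m,N)$-system with $N\ge M/2$. Proposition 4 therefore bounds the number of arcs in our cutting of the original curves by
$$m+2M\le m+4N=O_D(n^{3/2}\log^\kappa n).\qquad∎$$

**Remark.** The intersection-sensitive bound [13, Theorem 1.2] and the applications in [13] to incidences, levels and marked faces are deduced there from the cutting theorem. Those deductions apply unchanged, and we do not repeat them.
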